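# Exact Leading-Order Luminosity of the Dual Jets of Binary Black Holes in Force-Free Electrodynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the collimated electromagnetic luminosity of a black-hole binary in a force-free plasma with a uniform magnetic field $B$, to leading order in the velocities and spins. This luminosity has so far been known from estimates and numerical fits, with frequency exponents between $2/3$ and $2$. We reduce the first-order magnetosphere of a moving, spinning hole to a two-dimensional minimum-dissipation problem, prove that its solution is unique, and obtain it in closed form for all orientations. A nonspinning hole of mass $m$ crossing the field at speed $v$ emits jets of power $32\pi(3\ln2-2)B^2m^2v^2$. A nonspinning binary of mass $M$ and symmetric mass ratio $\nu$, on a circular orbit normal to the field, therefore has

$$L^{\rm coll}_{\rm EM}=64\pi(3\ln2-2)\,\nu^2B^2M^2(M\Omega)^{2/3}$$

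in the early inspiral, with no free parameter. A spin orthogonal to the field gives $0.622$ times the aligned Blandford–Znajek power, and it interferes with the motion to make the upward and downward jets unequal. We also obtain the drag, the torque and the charge density, and discuss the corrections expected at the speeds used in simulations.

## 1. Introduction

A supermassive black-hole (BH) binary that has decoupled from its circumbinary disk completes its inspiral in a tenuous, magnetized plasma. Force-free (FF) simulations show that each hole then launches jets along the magnetic field, even without spin (Palenzuela et al. 2010a,b). Whether these dual jets can serve as an electromagnetic (EM) precursor depends on their power at separations much larger than those simulated.

Two extrapolations have been proposed. Palenzuela et al. (2010a) argued for $L^{\rm coll}_{\rm EM}\propto\Omega^{2/3}$, where $\Omega$ is the orbital frequency. Simulations of single boosted holes support this law (Neilsen et al. 2011; Cayuso et al. 2019). Alic et al. (2012) measured instead an exponent between $5/3$ and $2$ over the last orbits, and used it to estimate the luminosity weeks before merger.

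Analytic work has not fixed the normalization. Lyutikov (2011) and Morozova et al. (2014) estimated the power from vacuum fields. Penna (2015a) obtained a formula by assuming a value for the velocity of the field lines. Yang & Zhang (2016) calculated the waves driven by the weak gravitational field of the binary, with the holes excised. Gralla & Jacobson (2015) described the distant, nonaxisymmetric jet by exact solutions that contain a free function. To our knowledge, the jet has been matched to the horizon in a uniform field only for a hole at rest with aligned spin (Pan & Yu 2014; East & Yang 2018).

Here we carry out this matching without axisymmetry. We combine the resistive horizon (Znajek 1977; Thorne et al. 1986) with the Alfvén wings of a moving conductor (Drell et al. 1965; Neubauer 1980). Penna (2015b) used a related impedance argument in axisymmetry, and Lyutikov (2026) has recently simulated relativistic wings around a conducting sphere. What is new is the solution of the full first-order problem in the BH spacetime, and the luminosities that follow from it.

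Our single-hole results are exact for the linearized, stationary problem. Applying them to a real plasma assumes, as other perturbative Blandford–Znajek calculations do, that the magnetosphere is steady and that current sheets become unimportant as the perturbation tends to zero.

Section 2 sets out the equations, and Section 3 derives the minimum principle. Section 4 solves it for one hole and discusses its range of validity. Section 5 treats the binary, and Section 6 gives our conclusions. The Appendix completes the construction of the magnetic field. We use $G=c=1$, signature $(-+++)$ and Lorentz–Heaviside units. The subscripts $\parallel$ and $\perp$ refer to the direction of $\mathbf B=B\hat{\mathbf z}$.

## 2. Field Equations

Consider a hole of mass $m$ and dimensionless spin $\boldsymbol\chi$, moving with velocity $\mathbf v$ relative to the distant plasma. We work in its rest frame and treat the EM field as a stationary test field. We expand to first order in $\mathbf v$ and $\boldsymbol\chi$, but make no expansion in $m/r$.

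### 2.1. The Spacetime

Let $R=2m$, and let $\boldsymbol\omega=\boldsymbol\chi/4m$ be the angular velocity of the horizon. In ingoing coordinates the slowly rotating Kerr metric is

$$ds^2=-N\,dT^2+2\,dT\,dr+r^2\gamma_{AB}(d\theta^A-K^AdT)(d\theta^B-K^BdT).\tag{1}$$

Here $N=1-R/r$ and $K=(R/r)^3\,\boldsymbol\omega\times\mathbf x$, with $\mathbf x=(x,y,z)=r\mathbf n$. The unit sphere has metric $\gamma_{AB}$, derivative $D_A$ and area element $d\sigma$. The inverse metric is

$$g^{-1}=2(\partial_T+K)\,\partial_r+N\partial_r^2+r^{-2}\gamma^{AB}\partial_A\partial_B ,\tag{2}$$

and the volume element is $dT\,dx\,dy\,dz$. These coordinates are regular on the future horizon. We write $\rho=r\sin\theta$ and use $\nabla$ for the flat gradient in the $(x,y)$ plane.

### 2.2. The Maxwell Equations

At zeroth order the field is the current-free solution of Wald (1974), $F_0=B\,dx\wedge dy$. A stationary perturbation satisfying $dF=0$ has the form

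$$F=F_0+dT\wedge d\Phi+b ,\tag{3}$$

where $\Phi$ is the electric potential and $b$ is a closed spatial two-form.

At first order, $F\wedge F=0$ gives $\partial_z\Phi=0$, and $F_{\mu\nu}J^\nu=0$ gives $J^x=J^y=0$. Charge conservation then makes $j\equiv J^z$ independent of $z$. Thus $\Phi=\Phi_\pm(x,y)$ and $j=j_\pm(x,y)$ for $z\gtrless0$. Field lines with $\rho>R$ miss the horizon, so

$$\Phi_+=\Phi_-,\qquad j_+=j_-\qquad(\rho>R).\tag{4}$$

Define

$$e_A=D_A\Phi+K^CF_{0\,CA}.$$

By Equation (2), the first-order part of $F^{rA}$ is $r^{-2}\gamma^{AB}(e_B+Nb_{rB})$. The radial component of $F^{\mu\nu}{}_{;\nu}=J^\mu$ is therefore

$$r^2j\cos\theta=D^A(e_A+Nb_{rA}).\tag{5}$$

On a sphere, $F_0$ equals $Br^2\cos\theta$ times the unit area form. Contracting that area form with $\boldsymbol\omega\times\mathbf x$ gives $d(\boldsymbol\omega\cdot\mathbf n)$. Hence, on the horizon,

$$e_A=D_A\Phi+BR^2\cos\theta\;D_A(\boldsymbol\omega\cdot\mathbf n).\tag{6}$$

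The time component of the Maxwell equations only defines the charge density. The angular components are solved in the Appendix.

### 2.3. Boundary Conditions

The ambient electric field in the frame of the hole is $\mathbf v\times\mathbf B$, with potential $\Phi_\infty=B(\hat{\mathbf z}\times\mathbf v)\cdot\mathbf x$. We write $u_\pm=\Phi_\pm-\Phi_\infty$ for the disturbance and impose three conditions.

**(i) Finite fields and power.** The $u_\pm$ are Lipschitz continuous, with square-integrable gradients. The perturbation of the radial magnetic field has no monopole, and its multipoles are $O(r^{-2})$.

**(ii) No incoming Alfvén waves.** Far from the hole $E_z=0$, and the linearized equations give $\partial_tq+\partial_zj=0$ and $\partial_tj+\partial_zq=0$, where $q$ is the charge density. Thus $q\pm j$ propagates toward $\pm z$. Setting the incoming combination to zero at each end gives, as distributions,

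$$j_\pm=\pm q_\pm=\mp\nabla^2u_\pm .\tag{7}$$

**(iii) Horizon regularity.** We require $Nb_{rA}\to0$ as $r\to R$, as a distribution on the sphere. This is the Znajek condition. It holds for every field that is bounded on the future horizon.

Equations (4) and (7) together imply that $j=0$ and $\nabla^2u_\pm=0$ for $\rho>R$.

## 3. Analysis of Radiated Quantities

Far along the jets, the disturbance in the plasma frame is

$$\delta\mathbf E=-\nabla u_\pm,\qquad \delta\mathbf B=\pm\hat{\mathbf z}\times\delta\mathbf E .$$

The second expression is the decaying, divergence-free transverse field whose curl is the current (7). The luminosities of the two jets are therefore

$$L_\pm=\int|\nabla u_\pm|^2\,d^2x .\tag{8}$$

Second-order fields do not contribute at this order, because $\mathbf E\times B\hat{\mathbf z}$ has no $z$ component. For the same reason no background flux has to be subtracted.

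The horizon is generated by $\xi=\partial_T+K$. It is heated at the rate

$$P=\int T_{\mu\nu}\xi^\mu\xi^\nu R^2d\sigma=\int|e|^2d\sigma .\tag{9}$$

We now show that *the potential minimizes the total power $W=L_++L_-+P$, and is unique up to a constant.*

Take smooth, compactly supported functions $\eta_\pm(x,y)$ whose difference is supported in the open disk $\rho<R$. They define a smooth function $\eta$ on each sphere $r\geq R$. Multiply Equation (5) by $\eta$ and integrate over a sphere with $r>R$.

On the two hemispheres $r^2\cos\theta\,d\sigma=\pm d^2x$. Since $j$ vanishes for $\rho>R$, Equation (7) turns the left side into $\sum_\pm\int\nabla\eta_\pm\cdot\nabla u_\pm\,d^2x$. On the right side, integrate by parts and let $r\to R$. The term in $b$ vanishes by (iii), and $D\Phi$ converges weakly by (i). This leaves

$$\sum_\pm\int\nabla\eta_\pm\cdot\nabla u_\pm\,d^2x+\int D\eta\cdot e\;d\sigma=0 .\tag{10}$$

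Equation (10) extends to every compactly supported Lipschitz pair with $\eta_+=\eta_-$ for $\rho\geq R$. Indeed, such a pair satisfies $|\eta_+-\eta_-|\leq C(R-\rho)$ in the disk. The difference can therefore be cut off near the rim and the pair mollified, with gradients that stay bounded and converge almost everywhere.

It extends also to pairs that are harmonic at large $\rho$ and have square-integrable gradients. Such a pair tends to a constant with an error $O(1/\rho)$, so we can subtract the constant and cut off at large radius.

Equation (10) says that the first variation of $W$ vanishes. Since $W$ is a convex quadratic functional, the solution is a minimum. If there are two solutions, subtract their versions of Equation (10) and take $\eta$ to be their difference. Then

$$\sum_\pm\int|\nabla\eta_\pm|^2d^2x+\int|D\eta|^2d\sigma=0,$$

so $\eta$ is constant.

This is the BH counterpart of the least-dissipation principle for resistive networks. No velocity of the field lines has been assumed.

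## 4. Exact Force-Free Solution for a Single Black Hole

### 4.1. The Potential

Put $s=\rho/R$ and, for $s\leq1$, $\mu=\sqrt{1-s^2}$. On the horizon $\mu=|\cos\theta|$. A prime denotes $d/ds$, so that $\mu'=-s/\mu$.

Equation (10) separates by azimuthal number and by parity under $z\to-z$. Only three modes are driven:

$$\Phi_\pm=BR\,f(s)\,(\hat{\mathbf z}\times\mathbf v)\cdot\hat{\boldsymbol\rho}+BR^2\left[\omega_\parallel k(s)\pm h(s)\,\boldsymbol\omega_\perp\cdot\hat{\boldsymbol\rho}\right].\tag{11}$$

Equation (4) and continuity require $h=0$ for $s\geq1$. Using $d\sigma=s\,ds\,d\phi/\mu$ and $|\partial_\theta s|=\mu$ on each hemisphere, we find

$$W=2\pi B^2R^2\left(v_\perp^2I_f+2R^2\omega_\parallel^2I_k+R^2\omega_\perp^2I_h\right),$$

where

$$\begin{aligned}
I_f&=\int_0^\infty\Big[(f'-1)^2+\Big(\frac fs-1\Big)^2\Big]s\,ds+\int_0^1\Big[\mu f'^2+\frac{f^2}{\mu s^2}\Big]s\,ds,\\
I_k&=\int_0^\infty k'^2s\,ds+\int_0^1\mu(k'-s)^2s\,ds,\\
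I_h&=\int_0^1\Big[h'^2+\frac{h^2}{s^2}+\mu(h'+\mu)^2+\frac{(h+\mu s)^2}{\mu s^2}\Big]s\,ds .
\end{aligned}\tag{12}$$

**Aligned spin.** Minimizing $I_k$ pointwise gives

$$k'=\frac{s\mu}{1+\mu}\quad(s\leq1),\qquad k'=0\quad(s\geq1).\tag{13}$$

The field lines rotate with angular velocity $\omega_\parallel\,\mu/(1+\mu)$. This is the known axisymmetric solution (Pan & Yu 2014; East & Yang 2018), and it checks the method.

For the other two modes, define

$$\mathcal Lg=\left[(1+\mu)sg'\right]'-\frac{1+\mu}{\mu s}\,g .$$

The Euler–Lagrange equations in $s<1$ are

$$\mathcal Lf=0,\qquad \mathcal Lh=3s^2 .\tag{14}$$

**Translation.** For $s>1$ the potential is harmonic, so $f=s-\beta/s$ for some constant $\beta$. Since $\mu(1)=0$, the junction conditions are continuity of $f$ and $f'$. With

$$\lambda=\ln2,\qquad \Lambda=\ln\frac{2}{1+\mu},$$

the solution is

$$f=\frac{2(1-\mu-\Lambda)}{s}\quad(s\leq1),\qquad f=s-\frac{2\lambda-1}{s}\quad(s\geq1).\tag{15}$$

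To verify it, use $\Lambda'=s/[\mu(1+\mu)]$. For $s<1$ this gives

$$(sf)'=\frac{2s}{1+\mu},\qquad (1+\mu)sf'=\frac{2(1+\mu)\Lambda}{s}.\tag{16}$$

The derivative of the last expression is $2/\mu-2(1+\mu)\Lambda/(\mu s^2)$. This equals $(1+\mu)f/(\mu s)$, so $\mathcal Lf=0$. At $s=1$ both branches have $f=2-2\lambda$ and $f'=2\lambda$.

Near the axis $f\simeq s/2$. The central field line is thus dragged at exactly half the transverse speed of the hole.

**Orthogonal spin.** Let $p=(1-\mu)^2(1+2\mu)/(4s)$. Then

$$(sp)'=\tfrac32s(1-\mu),\qquad (1+\mu)sp'=s^3+\tfrac14s(1-\mu).\tag{17}$$

The derivative of the last expression is $3s^2+(1-\mu)(1+2\mu)/(4\mu)$. Its second term equals $(1+\mu)p/(\mu s)$, so $\mathcal Lp=3s^2$. Since $p(1)=1/4$, the solution with $h(1)=0$ is

$$h=p-\kappa f\quad(s\leq1),\qquad \kappa=\frac{1}{8(1-\ln2)}\simeq0.40736 .\tag{18}$$

Both $f/s$ and $h/s$ are analytic in $s^2$ near zero, so the potential is smooth on the axis. It is also Lipschitz continuous and has finite power. The Appendix constructs the corresponding $b$. Equations (11), (13), (15) and (18) therefore give the unique solution of the problem posed in Section 2.

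### 4.2. Jet Power

For a radial profile $g$, write $\hat g=(sg)'/s$. If $g_1g_2$ vanishes at zero and at infinity, then

$$\int_0^\infty\Big(g_1'g_2'+\frac{g_1g_2}{s^2}\Big)s\,ds=\int_0^\infty\hat g_1\hat g_2\,s\,ds ,$$

because the two integrands differ by $(g_1g_2)'$. The dipolar profiles in $u_\pm$ are $g=f-s$ and $h$. Both $\hat g$ and $\hat h$ vanish for $s>1$. For $s<1$, Equations (16) and (17) give

$$\hat g=-\frac{2\mu}{1+\mu},\qquad \hat h=\frac32(1-\mu)-\frac{2\kappa}{1+\mu}.\tag{19}$$

Since $s\,ds=-\mu\,d\mu$, every integrand is rational:

$$\begin{aligned}
\int\hat g^2s\,ds&=4\int_0^1\frac{\mu^3\,d\mu}{(1+\mu)^2}=4(3\lambda-2),\\
\int k'^2s\,ds&=\int_0^1\frac{\mu^3(1-\mu)}{1+\mu}\,d\mu=\frac{17}{12}-2\lambda,\\
\int\hat h^2s\,ds&=\frac3{16}-3\kappa(3-4\lambda)+2\kappa^2(2\lambda-1)=2\kappa^2+\frac52\kappa-\frac{21}{16},\\
\int\hat g\hat h\,s\,ds&=4-6\lambda+2\kappa(3-4\lambda)=5-6\lambda-2\kappa .
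\end{aligned}$$

The last two lines use $8\kappa(1-\lambda)=1$. Substituting into Equation (8), with $R=2m$ and $R^2\boldsymbol\omega=m\boldsymbol\chi$, gives our main single-hole result:

$$\boxed{L_\pm=B^2m^2\left[\tfrac12\left(c_vv_\perp^2+c_\parallel\chi_\parallel^2+c_\perp\chi_\perp^2\right)\pm c_\times\,\hat{\mathbf z}\cdot(\mathbf v\times\boldsymbol\chi)\right]}\tag{20}$$

with

$$\begin{aligned}
c_v&=32\pi(3\ln2-2)\simeq7.986, & c_\parallel&=\tfrac\pi3(17-24\ln2)\simeq0.3817,\\
c_\perp&=\pi\left(4\kappa^2+5\kappa-\tfrac{21}{8}\right)\simeq0.2374, & c_\times&=4\pi(5-6\ln2-2\kappa)\simeq0.3317 .
\end{aligned}\tag{21}$$

Of these four coefficients, only $c_\parallel$ appears to have been derived before.

For a hole at rest with its spin tilted by an angle $\vartheta$, the power is proportional to $1-0.378\sin^2\vartheta$. Simulations at finite spin find that an orthogonal spin gives roughly half the aligned power (Palenzuela et al. 2010b). The slow-spin ratio is $c_\perp/c_\parallel\simeq0.622$.

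### 4.3. Drag and Torque

Taking $\eta=u$ in Equation (10) gives $W=\int e\cdot(e-Du)\,d\sigma$. The minima of the functionals (12) are therefore

$$\begin{aligned}
I_f&=\int_0^1\Big(\mu sf'+\frac f\mu\Big)ds=\int_0^1\Big(\frac{2\mu^2}{1+\mu}+sf\Big)d\mu=2(2\lambda-1),\\
I_k&=\int_0^1\mu(s-k')s^2\,ds=\frac1{12},\\
I_h&=\frac8{15}+3\int_0^1s^2h\,ds=\frac8{15}+\frac9{80}-3\kappa\Big(\frac56-\lambda\Big)=\frac{13}{48}+\frac\kappa2 .
\end{aligned}$$

Hence

$$W=\pi B^2m^2\left[16(2\ln2-1)v_\perp^2+\tfrac13\chi_\parallel^2+\left(\tfrac{13}{24}+\kappa\right)\chi_\perp^2\right].\tag{22}$$

The jets carry $41\%$, $36\%$ and $8\%$ of the three terms, respectively. The remainder heats the horizon.

In the plasma frame, $W$ is drawn from the kinetic and rotational energy of the hole. Rotation and reflection symmetry force the first-order drag to lie along $\mathbf v_\perp$, and the torque to be a combination of $\boldsymbol\chi_\parallel$ and $\boldsymbol\chi_\perp$. Energy balance then gives

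$$\mathbf F_{\rm drag}=-16\pi(2\ln2-1)B^2m^2\mathbf v_\perp,\qquad \frac{d\mathbf S}{dt}=-4\pi B^2m^3\left[\tfrac13\boldsymbol\chi_\parallel+\left(\tfrac{13}{24}+\kappa\right)\boldsymbol\chi_\perp\right].\tag{23}$$

The orthogonal component of the spin $\mathbf S$ decays $2.85$ times faster than the aligned one.

### 4.4. Range of Validity

For the Wald field, $\tfrac12F_{\mu\nu}F^{\mu\nu}=B^2(1-R\sin^2\theta/r)$. This vanishes on the equator of the horizon. For a nonspinning hole, the first-order term there is

$$\frac{2Be_\phi}{R}=4(1-\ln2)\,B^2\,\mathbf v\cdot\hat{\boldsymbol\rho}.$$

Magnetic dominance is therefore lost in a small region on the trailing side. This is where Cayuso et al. (2019) find a current sheet. Lyutikov (2011) noted a related loss of magnetic dominance in the vacuum field.

We can only estimate the effect of this region. Its proper size is of order $v^{1/2}R$, the local field is of order $v^{1/2}B$, and the lapse is of order $v^{1/2}$. At a fixed, nonzero reconnection rate it carries a redshifted current of order $v^{3/2}BR$, compared with $vBR$ in the jets. We thus expect relative corrections of order $v^{1/2}$. They vanish as $v\to0$, but slowly, and we have not proved a nonlinear error bound.

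## 5. Force-Free Electrodynamics of the Inspiral

Consider masses $m_1,m_2$, with $M=m_1+m_2$ and $\nu=m_1m_2/M^2$. Their separation is $a\gg M$ and their relative velocity is $\mathbf V=\mathbf v_1-\mathbf v_2$. We hold the mass ratio fixed. We also exclude orbital planes that nearly contain $\mathbf B$, so that neither hole crosses the jet of the other.

Each hole then responds as in Section 4. Its companion changes the ambient field and flow by a fraction $O(M/a)=O(V^2)$. Its velocity changes by a fraction $O(V^3)$ in one light-crossing time of the horizon. By Equation (15), the field of each jet decays as $\rho^{-2}$, so the overlap of the two jets in Equation (8) is of relative order $(M/a)^2$. It remains to bound the Alfvén waves generated far from both horizons.

### 5.1. Gravitationally Driven Alfvén Waves

In the weak-field region write

$$F=B\,d(x+\delta\phi_1)\wedge d(y+\delta\phi_2),\qquad \psi=\partial_x\delta\phi_2-\partial_y\delta\phi_1 .$$

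Yang & Zhang (2016, their Equation 5) showed that

$$(\partial_t^2-\partial_z^2)\psi=\partial_tC_t-\partial_zC_z,\qquad C_\alpha=\partial_x\delta g_{\alpha y}-\partial_y\delta g_{\alpha x}.$$

The right side can be written as

$$\tfrac12(\partial_t+\partial_z)(C_t-C_z)+\tfrac12(\partial_t-\partial_z)(C_t+C_z).$$

Integrating along $t-z={\rm const}$ gives the upgoing wave $\psi=\tfrac12\int(C_t+C_z)\,dz$, up to a static term.

At leading order $\delta g_{tj}=-4\sum_im_iv_i^j/|\mathbf x-\mathbf x_i|$, and $C_z$ is negligible. Let $\mathbf X_i$ be the transverse displacement from hole $i$. For $X_i\ll1/\Omega$ the integral is

$$\psi=4\sum_im_i\frac{(\mathbf X_i\times\mathbf v_i)_z}{X_i^2}.$$

The potential of this wave obeys $\nabla^2u=-B\,\partial_t\psi$, so

$$u_{\rm grav}=2B\sum_im_i\left[\frac{(\mathbf X_i\times\mathbf v_i)_z\,(\mathbf X_i\cdot\mathbf v_i)}{X_i^2}-(\mathbf X_i\times\dot{\mathbf v}_i)_z\ln X_i\right].\tag{24}$$

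Conservation of linear and angular momentum removes both the scale of the logarithm and its growth at large distance. Thus $|\nabla u_{\rm grav}|=O(BMV^2/\min_iX_i)$.

Through an aperture with radius between a few $a$ and $1/\Omega$, these waves carry a power $O[B^2M^2V^4\ln(1/V)]$. By the Cauchy–Schwarz inequality, their interference with the jets is of relative order at most $V\sqrt{\ln(1/V)}$. They do not affect the leading coefficient.

### 5.2. Properties of the EM Luminosity

We may therefore add Equation (20) for the two holes. Since $m_1\mathbf v_1=-m_2\mathbf v_2=\nu M\mathbf V$, the collimated luminosity at leading order is

$$\boxed{L^{\rm coll}_{\rm EM}=64\pi(3\ln2-2)\,\nu^2B^2M^2V_\perp^2+B^2\sum_{i=1,2}m_i^2\left(c_\parallel\chi_{i\parallel}^2+c_\perp\chi_{i\perp}^2\right).}\tag{25}$$

This holds for eccentric as well as circular orbits. Without spins the two holes are equally luminous, whatever their mass ratio.

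The upward and downward luminosities differ by

$$L_+-L_-=2c_\times\,\nu B^2M\;\hat{\mathbf z}\cdot\left[\mathbf V\times(m_1\boldsymbol\chi_1-m_2\boldsymbol\chi_2)\right].\tag{26}$$

Tilted spins therefore generically modulate the power on each side at the orbital frequency. This happens even for a circular orbit normal to the field, for which the total power has no orbital modulation.

### 5.3. Frequency Scaling

Take a nonspinning circular binary whose orbital axis makes an angle $\iota$ with the field. Then $V_\perp^2=(M\Omega)^{2/3}(1-\sin^2\iota\,\cos^2\Omega t)$, and the orbital average is

$$\begin{aligned}
\langle L^{\rm coll}_{\rm EM}\rangle&=32\pi(3\ln2-2)(1+\cos^2\iota)\,\nu^2B^2M^2(M\Omega)^{2/3}\\
&\simeq7.0\times10^{42}\,(4\nu)^2\,\frac{1+\cos^2\iota}{2}\,B_4^2\,M_8^{8/3}\,\Omega_{-4}^{2/3}\ {\rm erg\,s^{-1}} .
\end{aligned}\tag{27}$$

Here $B_4$, $M_8$ and $\Omega_{-4}$ are in units of $10^4\,$G, $10^8M_\odot$ and $10^{-4}\,{\rm s^{-1}}$.

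Equation (27) confirms the exponent proposed by Palenzuela et al. (2010a) and supplies its coefficient. Under our assumptions, the exponent $5/3$–$2$ of Alic et al. (2012) can describe only the late inspiral. Their extrapolation gives about $10^{42}\,{\rm erg\,s^{-1}}$ at $\Omega=3.2\times10^{-5}\,{\rm s^{-1}}$, for equal masses and $B_4=M_8=1$. Equation (27) gives $3.3\times10^{42}\,{\rm erg\,s^{-1}}$, and the ratio grows at least as $1/\Omega$ at earlier times.

The existing simulations lie outside the asymptotic regime, and agreement with them is mixed. If extended to $M\Omega=0.1$–$0.15$, Equation (27) gives $(1.1$–$1.5)\times10^{43}\,{\rm erg\,s^{-1}}$. This is close to the collimated luminosity of about $10^{43}\,{\rm erg\,s^{-1}}$ that Alic et al. find at merger.

For a single hole with the same mass and field, Equation (20) gives $4.2\times10^{44}v^2\,{\rm erg\,s^{-1}}$. Neilsen et al. (2011) fit $1.27\times10^{45}v^2\,{\rm erg\,s^{-1}}$ for $v\lesssim0.2$, which is three times larger. Cayuso et al. (2019) find a similar excess at $v=0.5$.

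The fit of Neilsen et al. uses a coordinate velocity and a flux extracted at about $20m$. Both studies also include the effects of Sections 4.4 and 5.1, and the power is sensitive to conduction at the equator. For example, a perfectly conducting equator would set $f=0$ for $s\leq1$ and raise $c_v$ to $16\pi$, a factor of $6.3$. We have not determined how much of the excess each effect explains.

### 5.4. Charge-Density Distribution

For a nonspinning hole, Equations (7) and (19) give the charge density far along either jet:

$$q=-\frac{B}{m}\,\frac{s}{\mu(1+\mu)^2}\,(\hat{\mathbf z}\times\mathbf v)\cdot\hat{\boldsymbol\rho}\quad(s<1),\qquad q=0\quad(s>1).\tag{28}$$

Each jet consists of two oppositely charged halves, with the charge concentrated toward the wall. The singularity at the wall is integrable. Setting $s=\sin\theta$, the current in each half is

$$4BRv_\perp\int_0^{\pi/2}\tan^2\frac\theta2\,d\theta=4(4-\pi)\,Bmv_\perp .$$

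In a binary, the cross-section at height $z$ records the positions and velocities of the holes at time $t-|z|$. The two tubes therefore wind into a double helix, each carrying both signs of charge. This agrees qualitatively with the structure found by Alic et al. (2012).

## 6. Prospects and Conclusions

We have solved the first-order FF magnetosphere of a BH that moves and spins in arbitrary directions in a uniform field. The solution is unique and its potential is elementary. It gives the power of each jet, the horizon heating, the drag and the torque in closed form.

For a binary, Equation (25) replaces a fitted power law with a parameter-free leading term, including the dependence on mass ratio, orbit and small spins. Equation (26) predicts an orbital modulation produced by tilted spins.

We have not treated the non-collimated emission, or the conversion of Poynting flux into observable radiation. The main open problem for the jets is the correction from the equatorial current sheet. Simulations of a single hole at decreasing speed could measure it by testing two limits. The central field line should move at half the speed of the hole, and $(L_++L_-)/(B^2m^2v_\perp^2)$ should approach $7.986$.

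## Appendix. On the Reconstruction of the Magnetic Field

We show that the potential of Section 4.1 extends uniquely to a solution of all the linearized equations. Write $b_{AB}=Z\epsilon_{AB}$ and ${\rm curl}\,Y=\epsilon^{AB}D_AY_B$, and move angular indices with $\gamma_{AB}$. The condition $db=0$ and Equation (5) read

$$\epsilon^{AB}D_Ab_{rB}=\partial_rZ,\qquad N\,D^Ab_{rA}=r^2J^r-D^Ae_A .\tag{A1}$$

The angular Maxwell equations are

$$r^2J_A=-\partial_r(e_A+Nb_{rA})+r^{-2}\epsilon_{AB}D^BZ+\Sigma_A ,\tag{A2}$$

where

$$\Sigma^A=D_B\left(K^AF_{0\,r}{}^B-K^BF_{0\,r}{}^A\right)$$

is smooth, divergence-free and $O(r^{-2})$.

The net current through each sphere vanishes for our solution, and $Z$ has no monopole. Equations (A1) therefore determine $b_{rA}$ uniquely from $Z$. The divergence of Equation (A2) follows from charge conservation. Its curl is

$$\partial_r(N\partial_rZ)+r^{-2}D^2Z=Q,\qquad Q={\rm curl}\,(\Sigma-\partial_re-r^2J).\tag{A3}$$

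**Existence and uniqueness.** The currents $j_\pm$ are finite measures supported in $\rho\leq R$. Each consists of an integrable density and, for an orthogonal spin, a sheet on $\rho=R$. On their support $\sin\theta\leq R/r$ and $|\cos\theta|\geq(1-R^2/r^2)^{1/2}$. Also, $\Phi$ drops out of ${\rm curl}\,e$. The spherical-harmonic coefficients of $Q$ with degree $l$ thus obey

$$|Q_l|\leq C_l\,r^{-2}(1-R^2/r^2)^{-1/2},$$

where $C_l$ grows at most polynomially in $l$.

For $l\geq1$, the homogeneous radial equation has a positive solution $Z_1$ that is regular at $R$ and grows as $r^{l+1}$. It has a second positive solution $Z_2$ that is logarithmic at $R$ and decays as $r^{-l}$. Normalize them by $N(Z_2\partial_rZ_1-Z_1\partial_rZ_2)=1$. Then

$$Z_l=-Z_2\int_R^rZ_1Q_l\,dr-Z_1\int_r^\infty Z_2Q_l\,dr$$

converges, is bounded, and satisfies $N\partial_rZ_l\to0$ at the horizon. No nonzero homogeneous solution has both properties. By the maximum principle the magnitude of the Green function decreases with $l$, so the harmonic series converges as a distribution.

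**The horizon condition.** We have just shown that the curl of $Nb_{rA}$ tends to zero at the horizon. Its divergence is $r^2J^r-D^Ae_A$. On each open hemisphere, the limit of this expression vanishes by Equations (13) and (14).

No singular term remains on the equator. There $e_\theta=0$ on both sides. The sheet currents of the orthogonal mode have $j_+=j_-$, so their contributions to $J^r$ cancel in the limit. Both the curl and the divergence therefore tend to zero, which proves condition (iii).

**Smoothness.** The operator $\partial_r(N\partial_r)$ is the Laplacian on rotation-invariant functions of the smooth surface $N\,d\tau^2+dr^2/N$, with $\tau$ of period $4\pi R$. The condition $N\partial_rZ\to0$ excludes a point source at its tip. Elliptic regularity then makes $Z$ smooth wherever $Q$ is smooth, including at $r=R$. Equation (A2) and condition (iii) give the same for $b_{rA}$. The field is thus smooth up to and on the future horizon, away from the cylinder $\rho=R$.
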